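\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sc}{\operatorname{R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Scalar curvature integrals from linear inequalities]{Unbounded Integrals of Scalar Curvature from Two Linear Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

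\begin{abstract}
We give a short proof of Guoyi Xu's theorem that $\R^3$ carries a complete
metric of positive Ricci curvature with
$s^{-1}\int_{B_p(s)}\Sc\dd\mu\to\infty$. Our metric is determined by one
explicit function in cylindrical coordinates, and the positivity of its Ricci
tensor follows from two linear inequalities for that function. Applied to the
round three-sphere, the same formula produces compact counterexamples to
Naber's local conjecture. No gluing theorem is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a complete noncompact manifold $(M^n,g)$ with $\Ric_g\geq0$ and scalar
curvature $\Sc_g$, Shing-Tung Yau \cite[Problem~9]{Yau} asked whether
\begin{align}
 \limsup_{s\to\infty}s^{2-n}\int_{B_p^g(s)}\Sc_g\dd\mu_g<\infty.
 \label{eq:Yau}
\end{align}
Naber \cite[Conjecture~3.5]{Naber} proposed a local version for complete
manifolds:
\begin{align}
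 \Ric_g\geq-\Lambda g\quad\Longrightarrow\quad
 \int_{B_p^g(1)}\Sc_g\dd\mu_g\leq C(n,\Lambda).
 \label{eq:Naber}
\end{align}

By a theorem of Petrunin \cite{Petrunin}, both statements hold when the bound
on Ricci curvature is replaced by the corresponding bound on sectional
curvature. In dimension three, Bo Zhu \cite{Zhu} established \eqref{eq:Yau}
in the presence of a pole, and Guoyi Xu \cite{XuPole} computed the limit in
that case. Munteanu and Jiaping Wang \cite{MW} established it for
three-manifolds whose scalar curvature lies between two positive constants.

In general both statements are false. Tianze Hao and Jintian Zhu
\cite[Theorem~1.1]{HaoZhu} glued infinitely many blocks to obtain a complete
metric on $\R^3$ with $\Ric_g>0$ and
\begin{align*}
 \limsup_{s\to\infty}\frac1s\int_{B_p^g(s)}\Sc_g\dd\mu_g=+\infty.
\end{align*}
Independently, Guoyi Xu \cite[Theorem~1.1]{Xu} found an example for which
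the full limit is infinite, together with counterexamples to \eqref{eq:Naber}
on $\Sph^3$. He builds a metric on $[1,\infty)\times\Sph^2$ and a second
metric on a three-ball, and joins them by Perelman's gluing theorem
\cite{Perelman}. His compact examples come from doubling and gluing again.
Haoxuan Cheng \cite{Cheng} constructed toric metrics on $\Sph^3$ with
$\Ric\geq1$ and arbitrarily large total scalar curvature, and used them as
cross-sections of counterexamples to \eqref{eq:Yau} in dimensions $n\geq4$.

The purpose of this paper is to give a simpler proof of Xu's theorem.

\begin{theorem}\label{thm:main}
The space $\R^3$ admits a smooth complete metric $g$ such that $\Ric_g>0$ and
\begin{align*}
 \lim_{s\to\infty}\frac1s\int_{B_p^g(s)}\Sc_g\dd\mu_g=+\infty
 \qquad\text{for all }p\in\R^3.
\end{align*}
The sphere $\Sph^3$ admits smooth metrics $g_j^{\mathrm c}$, $j\geq1$, such that
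\begin{align*}
 \Ric_{g_j^{\mathrm c}}>0,\qquad
 \diam(\Sph^3,g_j^{\mathrm c})<\tfrac12,\qquad
 \lim_{j\to\infty}\int_{\Sph^3}\Sc_{g_j^{\mathrm c}}\dd\mu_{g_j^{\mathrm c}}=+\infty.
\end{align*}
\end{theorem}

We write the Euclidean metric, or the round metric, as $h+f^2\dd\phi^2$, where
$\phi$ is the angle about an axis, and replace it by
\begin{align}
 g_V=Vh+V^2f^2\dd\phi^2.
 \label{eq:ansatz}
\end{align}
With these two powers of $V$, the only nonlinear term in the Ricci tensor,
after multiplication by a power of $V$, is a square of favorable sign. Hence
$\Ric_{g_V}>0$ follows from two inequalities that are \emph{linear} in $V$.
We choose a solution that equals $1$ on the axis and is small away from it.
Distances then shrink while the axis keeps its length, and by Green's formula
that length bounds the integral of scalar curvature from below.

On $\R^3$, let $x$ be the distance to the axis and $r$ the distance to the
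origin. Our $V$ is a smoothed minimum of $1-x^2$ and a constant multiple of
\begin{align*}
 (r+x)^{-1/16}\sqrt{32+\log\frac{r+x}{x}}.
\end{align*}
Taking this minimum closes the metric along the axis and at the origin at the
same time, so there is no cap to construct. The whole curvature estimate comes
down to one $2\times2$ determinant.

Several ideas are borrowed. A long axis surrounded by a very thin logarithmic
layer is already the source of the large integral in \cite{HaoZhu,Xu}, and the
flux identity that detects it is used in \cite{HaoZhu,Cheng}. The powers in
\eqref{eq:ansatz} were suggested by the metric
$q^{-1}\dd t^2+q\dd\theta^2+t^2\dd\phi^2$, with $q\approx-\log t^2$, which
underlies the three-ball in \cite[Section~3]{Xu}. The smoothed minimum is a
standard device of potential theory; see \cite[Chapter~I, \S5]{Demailly}. What
we add is the reduction to linear inequalities and their explicit global
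solution. The proof relies only on the classical curvature formulas recalled
in the Appendix.

\section{Construction of the metric on Euclidean space}\label{sec:construction}

For one-forms we write
$\alpha\cdot\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$ and
$\alpha^2=\alpha\cdot\alpha$. Symmetric tensors are compared as quadratic
forms. The letters $c,C$ denote positive absolute constants which may change
from line to line.

\medskip
\textbf{Step (1). The linear inequalities.}
Let $(\Sigma,h)$ be a surface with Gaussian curvature $K$ and area measure
$\dd A$, and let $f>0$ be smooth on $\Sigma$. Derivatives, norms and traces on
$\Sigma$ refer to $h$. Define the linear operators
\begin{align}
 \cT v:=\nabla^2v+\frac{\dd v\cdot\dd f}{f},\qquad
 \cL v:=-\cT v-\frac12(\tr\cT v)\,h.
 \label{eq:operators}
\end{align}
For smooth $V>0$, consider the metric \eqref{eq:ansatz} on
$\Sigma\times\R/(2\pi\mathbb Z)$. Its Ricci tensor is computed in
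Proposition~\ref{prop:Ricci}, which shows that $\Ric_{g_V}>0$ whenever
\begin{align}
 V\Bigl(Kh-\frac{\nabla^2f}{f}\Bigr)+\cL V>0,\qquad \Delta(fV)<0,
 \label{eq:criterion}
\end{align}
and that in this case
\begin{align}
 \Sc_{g_V}\dd\mu_{g_V}\geq-\Delta(fV)\dd A\dd\phi.
 \label{eq:flux}
\end{align}
Since $\tr\cL V=-2\tr\cT V$, the second inequality in \eqref{eq:criterion} can
be checked with the identity
\begin{align}
 \Delta(fV)=V\Delta f-\frac f2\tr\cL V+\langle\dd V,\dd f\rangle.
 \label{eq:laplace}
\end{align}

\medskip
\textbf{Step (2). Concave combinations.}
For a smooth function $\Phi$ of $k$ variables, the chain rule gives
\begin{align}
 \cL\,\Phi(v_1,\dots,v_k)=\sum_i\Phi_i\,\cL v_i-Q-\frac12(\tr Q)\,h,
 \qquad Q:=\sum_{i,l}\Phi_{il}\dd v_i\cdot\dd v_l.
 \label{eq:chain}
\end{align}
In particular,
\begin{align}
 \cL\,\Phi(v_1,\dots,v_k)\geq\sum_i\Phi_i\,\cL v_i
 \qquad\text{if $\Phi$ is concave}.
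 \label{eq:concave}
\end{align}
We also note that, directly from \eqref{eq:operators},
\begin{align}
 \cT(\log f)=\frac{\nabla^2f}{f}.
 \label{eq:logf}
\end{align}

Fix a smooth concave function $\psi:\R\to\R$ with $\psi(t)=t$ for
$t\leq\frac12$ and $\psi(t)=1$ for $t\geq\frac32$, for instance a symmetric
mollification of $\min\{t,1\}$. For $t\geq0$ it satisfies
\begin{align}
 0\leq\psi'(t)\leq1,\qquad t\psi'(t)\leq\psi(t),\qquad
 \min\{t,\tfrac12\}\leq\psi(t)\leq\min\{t,1\}.
 \label{eq:psi}
\end{align}

\medskip
\textbf{Step (3). The Euclidean operator.}
Write the points of $\R^3$ as $(x_1,x_2,y)=(x\cos\phi,x\sin\phi,y)$, and take
\begin{align*}
 \Sigma=\{(x,y):x>0\},\qquad h=\dd x^2+\dd y^2,\qquad f=x.
\end{align*}
Here $K=0$ and $\nabla^2f=0$. By \eqref{eq:laplace}, both inequalities in
\eqref{eq:criterion} follow from
\begin{align}
 \cL V>0,\qquad V_x\leq0.
 \label{eq:flat-criterion}
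\end{align}

Put $x=r\cos\theta$ and $y=r\sin\theta$ with $|\theta|<\pi/2$, and set
$w:=r+x$. Matrices refer to the orthonormal frame
$(\partial_r,r^{-1}\partial_\theta)$. Since
$\dd x/x=\dd r/r-\tan\theta\dd\theta$, any function $a=a(\theta)$ satisfies
\begin{align*}
 \cT a=\frac1{r^2}\begin{pmatrix}0&-a'\\-a'&a''\end{pmatrix}
 +\frac1{r^2}\begin{pmatrix}0&a'/2\\a'/2&-a'\tan\theta\end{pmatrix}
 =\frac1{xr}\begin{pmatrix}0&-\frac12a'\cos\theta\\[2pt]
 -\frac12a'\cos\theta&(a'\cos\theta)'\end{pmatrix}.
\end{align*}
For $a=\log(w/x)=\log(1+\sec\theta)$ we have
\begin{align*}
 a'\cos\theta=\frac{\sin\theta}{1+\cos\theta},\qquad
 (a'\cos\theta)'=\frac1{1+\cos\theta}.
\end{align*}
Moreover $\cL(\log x)=0$ by \eqref{eq:logf}, and $w=r(1+\cos\theta)$. Therefore
\begin{align}
 E:=-\cL(\log w)=-\cL\Bigl(\log\frac wx\Bigr)
 =\frac1{2xw}\begin{pmatrix}1&-\sin\theta\\-\sin\theta&3\end{pmatrix}>0.
 \label{eq:E}
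\end{align}
On the other hand,
$|\dd\log w|^2=(2+2\cos\theta)/w^2=2\cos\theta/(xw)$, so
\begin{align}
 E-\frac14|\dd\log w|^2h
 =\frac1{2xw}\begin{pmatrix}1-\cos\theta&-\sin\theta\\
 -\sin\theta&3-\cos\theta\end{pmatrix}\geq0,
 \label{eq:key}
\end{align}
because the last matrix has positive trace and determinant
$2(1-\cos\theta)^2$.

\medskip
\textbf{Step (4). Choice of a homogeneous solution $U$.}
We want a positive solution of \eqref{eq:flat-criterion} that is homogeneous
of negative degree and infinite on the axis. The two properties are supplied,
respectively, by
\begin{align*}
 P:=w^{-1/8},\qquad W:=32+\log\frac wx>32.
\end{align*}
Apply \eqref{eq:chain} to $P=e^{-(\log w)/8}$. By \eqref{eq:E} and
\eqref{eq:key},
\begin{align*}
 \frac{\cL P}{P}
 &=\frac E8-\frac1{64}\Bigl((\dd\log w)^2+\frac12|\dd\log w|^2h\Bigr)
 \geq\frac E8-\frac{6E}{64}=\frac E{32},\\
 \frac{\cL W}{W}&=-\frac EW>-\frac E{32}.
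\end{align*}
For a constant $\kappa>0$, define $U:=\kappa\sqrt{PW}$. The geometric mean is
concave, so \eqref{eq:concave} gives
\begin{align*}
 \cL U\geq\frac U2\Bigl(\frac{\cL P}{P}+\frac{\cL W}{W}\Bigr)>0.
\end{align*}
Also $P_x<0$ and $W_x=1/r-1/x\leq0$. Thus $U$ satisfies
\eqref{eq:flat-criterion}.

In polar coordinates,
\begin{align}
 U=r^{-1/16}u(\theta),\qquad
 u(\theta)=\kappa\,(1+\cos\theta)^{-1/16}\sqrt{32+\log(1+\sec\theta)}.
 \label{eq:U}
\end{align}
The function $u$ has a positive lower bound and tends to $+\infty$ as
$|\theta|\to\pi/2$. Hence $U\to+\infty$ at every point of the axis, including
the origin. The growth of $u$ is at most logarithmic, so $u\cos\theta$ is
bounded and all positive powers of $u$ are integrable. Finally, on
$\{x\geq\frac14\}$ we have $w\geq\frac12$ and $W\leq32+\log(4w)$, so $PW$ is
bounded there. We fix $\kappa$ so that
\begin{align}
 U\leq\tfrac14\qquad\text{on }\{x\geq\tfrac14\}.
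 \label{eq:kappa}
\end{align}

\medskip
\textbf{Step (5). Choice of $V$.}
Define
\begin{align}
 V:=\begin{cases}
 \psi(U+x^2)-x^2,&0<x<\frac12,\\
 U,&x>\frac14.
 \end{cases}
 \label{eq:V}
\end{align}
On the overlap $U+x^2\leq\frac12$ by \eqref{eq:kappa}, so the two formulas
agree and $V$ is smooth on $\Sigma$. From \eqref{eq:psi} and \eqref{eq:U},
\begin{align}
 c(1+r)^{-1/16}\leq\min\{U,\tfrac14\}\leq V\leq U.
 \label{eq:V-bounds}
\end{align}
Since $U\to+\infty$ on the axis,
\begin{align}
 V=1-x^2\qquad\text{in a neighborhood of the axis}.
 \label{eq:V-axis}
\end{align}

\begin{proposition}\label{prop:metric}
For $V$ as in \eqref{eq:V}, the tensor
\begin{align*}
 g:=V(\dd x^2+\dd y^2)+V^2x^2\dd\phi^2
\end{align*}
extends to a smooth metric on $\R^3$ with $\Ric_g>0$.
\end{proposition}

\begin{proof}
We have $\cT(x^2)=4\dd x^2$, hence $\cL(-x^2)=4\dd x^2+2h\geq2h$. On
$\{0<x<\frac12\}$, \eqref{eq:concave} and \eqref{eq:psi} give
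\begin{align*}
 \cL V\geq\psi'\,\cL U+(1-\psi')\,\cL(-x^2)>0,\qquad
 V_x=\psi'\,U_x-2(1-\psi')x\leq0,
\end{align*}
where $\psi'$ is evaluated at $U+x^2$. Elsewhere $V=U$. So
\eqref{eq:flat-criterion} holds on $\Sigma$, and $\Ric_g>0$ off the axis.

Near the axis, \eqref{eq:V-axis} gives
\begin{align*}
 g=(1-x_1^2-x_2^2)\bigl(\dd x_1^2+\dd x_2^2+\dd y^2-(x_1\dd x_2-x_2\dd x_1)^2\bigr),
\end{align*}
which is smooth and positive definite. In this region $\cL V\geq2h$,
$\Delta(xV)=-6x$ and $V\leq1$, so Proposition~\ref{prop:Ricci} gives
$\Ric_g\geq2g$ for $x>0$. By continuity this inequality holds on the axis too.
\end{proof}

\section{The global counterexample}\label{sec:global}

Throughout this section, $g$ is the metric of Proposition~\ref{prop:metric}.

\begin{lemma}\label{lem:distance}
For every $z\in\R^3$,
\begin{align*}
 c\bigl((1+r(z))^{31/32}-1\bigr)\leq d_g(0,z)\leq C\,r(z)^{31/32}.
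\end{align*}
In particular, $g$ is complete.
\end{lemma}

\begin{proof}
By \eqref{eq:V-bounds}, $g\geq c(1+r)^{-1/16}\dd r^2$. This gives the lower
bound, so closed bounded sets are compact and $g$ is complete.

For the upper bound, work in a half-plane $\{\phi=\text{const}\}$ containing
$z$, where $g=Vh\leq Uh$. Follow the ray $\theta=0$ from the origin out to the
radius $r(z)$, and then follow the circle of this radius to $z$. By
\eqref{eq:U}, the length of this curve is at most
\begin{align*}
 r(z)^{31/32}\Bigl(\frac{32}{31}\sqrt{u(0)}
 +\int_0^{\pi/2}\sqrt{u(\theta)}\dd\theta\Bigr).
\end{align*}
The integral is finite by Step~(4).
\end{proof}

\begin{lemma}\label{lem:integral}
For all sufficiently large $\rho$,
\begin{align*}
 \int_{\{r<\rho\}}\Sc_g\dd\mu_g\geq\rho.
\end{align*}
\end{lemma}

\begin{proof}
Put $F:=xV$. By \eqref{eq:V-axis}, $F$ is smooth on the closed half-plane,
with $F=0$ and $F_x=1$ on its boundary. By \eqref{eq:V-bounds} and
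\eqref{eq:U}, we have $0\leq F\leq Cr^{15/16}$.

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$
and to $0$ on $[1,\infty)$, and set $\zeta:=\chi(r/\rho)$. Then
$|\Delta\zeta|\leq C\rho^{-2}$. Using $\Sc_g>0$, \eqref{eq:flux} and Green's
formula, we obtain
\begin{align*}
 \frac1{2\pi}\int_{\{r<\rho\}}\Sc_g\dd\mu_g
 \geq-\int_\Sigma\zeta\,\Delta F\dd A
 =\int_\R\zeta(0,y)\dd y-\int_\Sigma F\,\Delta\zeta\dd A
 \geq\rho-C\rho^{15/16}.
\end{align*}
The lemma follows.
\end{proof}

The first assertion of Theorem~\ref{thm:main} is contained in the next theorem.

\begin{theorem}\label{thm:global}
The metric $g$ is smooth and complete, and $\Ric_g>0$. For every $p\in\R^3$
and all sufficiently large $s$,
\begin{align*}
 \frac1s\int_{B_p^g(s)}\Sc_g\dd\mu_g\geq c\,s^{1/31}.
\end{align*}
\end{theorem}

\begin{proof}
Only the inequality remains to be shown. Let $C$ be the constant of
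Lemma~\ref{lem:distance}, and put $\rho=(s/(2C))^{32/31}$. If
$s\geq2d_g(0,p)$, then
\begin{align*}
 \{r<\rho\}\subset B_0^g(s/2)\subset B_p^g(s).
\end{align*}
Since $\Sc_g>0$, Lemma~\ref{lem:integral} shows that the integral over
$B_p^g(s)$ is at least $\rho$ for large $s$.
\end{proof}

\begin{corollary}
The complete metrics $s^{-2}g$ on $\R^3$ have positive Ricci curvature and
violate \eqref{eq:Naber} as $s\to\infty$.
\end{corollary}

\begin{proof}
By scaling, the integral of the scalar curvature of $s^{-2}g$ over its unit
ball about $p$ equals $s^{-1}\int_{B_p^g(s)}\Sc_g\dd\mu_g$.
\end{proof}

\section{The compact local counterexamples}\label{sec:compact}

Regard $\Sph^3$ as the unit sphere of $\mathbb C^2$, and write its points as
$(z_1,fe^{i\phi})$ with $f\geq0$. Away from the axis $\{f=0\}$, the round
metric is $g_{\Sph^3}=h+f^2\dd\phi^2$, where $(\Sigma,h)$ is now the open round
hemisphere $\{|z_1|^2+f^2=1,\ f>0\}$. On $\Sigma$,
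\begin{align*}
 K=1,\qquad\nabla^2f=-fh,\qquad\Delta f=-2f.
\end{align*}
For $j\geq1$, define
\begin{align}
 \ell:=2-\log f\geq2,\qquad V_j:=\psi(\ell/j)>0,\qquad
 g_j:=V_jh+V_j^2f^2\dd\phi^2.
 \label{eq:compact-metric}
\end{align}
The next theorem is the second assertion of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:compact}
There is a constant $D>0$ such that $g_j^{\mathrm c}:=j(3D)^{-2}g_j$ extends
to a smooth metric on $\Sph^3$ with
\begin{align*}
 \Ric_{g_j^{\mathrm c}}>0,\qquad
 \diam(\Sph^3,g_j^{\mathrm c})\leq\frac13,\qquad
 \int_{\Sph^3}\Sc_{g_j^{\mathrm c}}\dd\mu_{g_j^{\mathrm c}}
 \geq\frac{4\pi^2}{3D}\sqrt j.
\end{align*}
\end{theorem}

\begin{proof}
Near the axis $V_j=1$, so $g_j$ is the round metric there. In particular $g_j$
is smooth on $\Sph^3$ and has positive Ricci curvature along the axis.

By \eqref{eq:logf}, $\cT\ell=h$ and $\cL\ell=-2h$. Hence \eqref{eq:concave}
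and \eqref{eq:psi} give
\begin{align*}
 \cL V_j\geq-\frac2j\psi'(\ell/j)\,h\geq-\frac{2V_j}{\ell}\,h\geq-V_jh.
\end{align*}
As $V_j$ is a nonincreasing function of $f$, we have
$\langle\dd V_j,\dd f\rangle\leq0$. With \eqref{eq:laplace}, it follows that
\begin{align*}
 V_j\Bigl(Kh-\frac{\nabla^2f}{f}\Bigr)+\cL V_j\geq V_jh>0,\qquad
 \Delta(fV_j)\leq-fV_j<0.
\end{align*}
This is \eqref{eq:criterion}, so $\Ric_{g_j}>0$.

The equator $\partial\Sigma$ has length $2\pi$, and along it $fV_j$ has outward
normal derivative $-1$. By \eqref{eq:flux} and the divergence theorem,
\begin{align}
 \int_{\Sph^3}\Sc_{g_j}\dd\mu_{g_j}\geq-2\pi\int_\Sigma\Delta(fV_j)\dd A=4\pi^2.
 \label{eq:compact-integral}
\end{align}

Since $V_j\leq\min\{1,\ell/j\}$, we have $g_j\leq(\ell/j)\,g_{\Sph^3}$. Any
point can be joined to the circle $\{f=1\}$ along a meridian of $\Sigma$, on
which $f=\sin t$ for a round arclength parameter $t\in[0,\pi/2]$. On that
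circle $\ell=2$. Consequently
\begin{align*}
 \diam(\Sph^3,g_j)\leq\frac D{\sqrt j},\qquad
 D:=\sqrt2\,\pi+2\int_0^{\pi/2}\sqrt{2-\log\sin t}\dd t<\infty.
\end{align*}
Passing from $g_j$ to $g_j^{\mathrm c}$ leaves the Ricci tensor unchanged, and
multiplies both the diameter and the integral in \eqref{eq:compact-integral}
by $\sqrt j/(3D)$.
\end{proof}

Like the examples of \cite{HaoZhu,Xu,Cheng}, ours are collapsed. They
therefore leave untouched the noncollapsed form of Naber's conjecture
\cite[Conjecture~2.18]{Naber}.

\begin{proposition}
For the metrics of Theorems~\ref{thm:global} and~\ref{thm:compact},
\begin{align*}
 \lim_{s\to\infty}s^{-3}\Vol_gB_p^g(s)=0,\qquad
 \lim_{j\to\infty}\Vol_{g_j^{\mathrm c}}(\Sph^3)=0.
\end{align*}
\end{proposition}

\begin{proof}
The deformation \eqref{eq:ansatz} multiplies the volume measure by $V^2$. On
$\R^3$, \eqref{eq:V-bounds} and \eqref{eq:U} give
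$\Vol_g\{r<\rho\}\leq C\rho^{23/8}$. By Lemma~\ref{lem:distance},
$\Vol_gB_p^g(s)\leq Cs^{92/31}$ for large $s$, and $92/31<3$. On $\Sph^3$, the
function $\ell^2$ is integrable, so $\Vol_{g_j}(\Sph^3)\leq Cj^{-2}$ and
$\Vol_{g_j^{\mathrm c}}(\Sph^3)\leq Cj^{-1/2}$.
\end{proof}

\section{Appendix}

\begin{proposition}\label{prop:Ricci}
Let $f,V$ be smooth positive functions on a surface $(\Sigma,h)$, let
$g_V=Vh+V^2f^2\dd\phi^2$, and let $e=(fV)^{-1}\partial_\phi$. Then
$\Ric_{g_V}(e,X)=0$ for $X\in T\Sigma$, and
\begin{align}
 \Ric_{g_V}\big|_{T\Sigma}&=Kh-\frac{\nabla^2f}{f}+\frac{\cL V}{V}+\frac{(\dd V)^2}{V^2},
 \label{eq:Ric-base}\\
 \Ric_{g_V}(e,e)&=-\frac{\Delta(fV)}{fV^2},\qquad
 \dd\mu_{g_V}=fV^2\dd A\dd\phi.
 \label{eq:Ric-fiber}
\end{align}
In particular, \eqref{eq:criterion} implies $\Ric_{g_V}>0$ and \eqref{eq:flux}.
\end{proposition}

\begin{proof}
Put $\hat h=Vh$, $F=fV$ and $v=\log V$. For the warped product
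$\hat h+F^2\dd\phi^2$, the mixed Ricci components vanish and
\begin{align*}
 \Ric\big|_{T\Sigma}=\hat K\hat h-\frac{\hat\nabla^2F}{F},\qquad
 \Ric(e,e)=-\frac{\hat\Delta F}{F};
\end{align*}
see \cite[Proposition~9.106]{Besse}. The conformal change formulas
\cite[Theorem~1.159]{Besse} read, in dimension two,
\begin{align*}
 \hat K\hat h=\Bigl(K-\frac12\Delta v\Bigr)h,\qquad
 \hat\nabla^2F=\nabla^2F-\dd v\cdot\dd F+\frac12\langle\dd v,\dd F\rangle h,\qquad
 \hat\Delta=V^{-1}\Delta.
\end{align*}
This proves \eqref{eq:Ric-fiber}. Now substitute
\begin{align*}
 \frac{\dd F}{F}=\dd v+\frac{\dd f}{f},\qquad
 \frac{\nabla^2F}{F}=\frac{\nabla^2f}{f}+\frac{\nabla^2V}{V}+\frac{2\dd v\cdot\dd f}{f},\qquad
 \Delta v=\frac{\Delta V}{V}-|\dd v|^2.
\end{align*}
The two multiples of $|\dd v|^2h$ cancel, and what remains is
\begin{align*}
 \Ric\big|_{T\Sigma}=Kh-\frac{\nabla^2f}{f}
 -\Bigl(\frac{\nabla^2V}{V}+\frac{\dd v\cdot\dd f}{f}\Bigr)
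 -\frac12\Bigl(\frac{\Delta V}{V}+\frac{\langle\dd v,\dd f\rangle}{f}\Bigr)h
 +(\dd v)^2.
\end{align*}
This is \eqref{eq:Ric-base}. Since $(\dd V)^2\geq0$, the inequalities
\eqref{eq:criterion} make both blocks of the Ricci tensor positive. Then
$\Sc_{g_V}\geq\Ric_{g_V}(e,e)$, and \eqref{eq:flux} follows from
\eqref{eq:Ric-fiber}.
\end{proof}

\end{document}
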